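# The highest Curie temperature attainable by correlated doping in diluted magnetic semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far correlations between dopant positions can raise the Curie temperature, treating the classical Heisenberg model at fixed couplings without approximation. If the concentration is at most $x$ in every cube of side $\ell$, no arrangement orders above a temperature of order $x\ell$ times the exchange. For nearest-neighbor or Yukawa-type ferromagnetic exchange, a scaffold of dopant wires attains this order, up to a logarithm at the largest $\ell$. As $x\to0$ it outperforms random pairs, and random clusters of any bounded size, by an unbounded factor.

---

A magnetic semiconductor is useful for devices only if its Curie temperature $T_c$ is high while its magnetic content stays low [1]. At a given concentration, the positions of the impurities remain to be chosen. Bouzerar, Ziman and Kudrnovský [2] used a local Random Phase Approximation (RPA) [3] to predict that introducing Mn into GaAs in nearest-neighbor pairs raises $T_c$ by about 25% at fixed exchange couplings. They found a larger gain with an Ansatz for the change in the couplings, and called for a systematic study of higher-order clusters.

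Later calculations have not given a single answer. Clustering was found to lower $T_c$, and ordering to raise it [4], or to have little effect [5]. Networks formed by spinodal decomposition raised $T_c$ at Mn contents above about 20% but lowered it at 5% [6]. The largest gain we know of, up to 1600%, was obtained in the local RPA for dopant-rich nanospheres [7]. Experiments on such inhomogeneities are reviewed in [8]. Each of these calculations treats one family of arrangements numerically. Here we bound all arrangements at once and exhibit one that reaches the bound.

We use the Hamiltonian of [2],

$$H=-\sum_{\{i,j\}}J(\mathbf r_i-\mathbf r_j)\,\mathbf S_i\cdot\mathbf S_j ,\tag{1}$$

with classical unit spins on the doped sites. The couplings are held fixed, as in "Correlation B" of that paper. The fcc cation lattice is the set of integer points with even coordinate sum, and $k_B=1$. Let $J_1$ be the nearest-neighbor coupling, and put

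$$J_0=\sum_{\mathbf r}|J(\mathbf r)|,\qquad D=\sum_{\mathbf r}|J(\mathbf r)|\,|\mathbf r|^2<\infty .$$

We define $T_c$ as the supremum of the temperatures at which some infinite-volume Gibbs state has a nonzero local magnetization. The letters $c,C$ denote positive numerical constants.

Without a restriction on the arrangement one could gather all the dopants into a precipitate. The parameter we introduce is therefore the *scale of homogeneity* $\ell$, an even integer. We require that every half-open, axis-parallel cube of side $\ell$, which contains $\ell^3/2$ sites, hold at most $x\ell^3/2$ dopants. Let $T_{\max}(x,\ell)$ be the supremum of $T_c$ over all such arrangements.

Our first result is a ceiling, valid for couplings of any sign and range:

$$T_{\max}(x,\ell)\le D\,\min\{1,\;4\times10^4\,x\ell\}.\tag{2}$$

The second concerns ferromagnetic couplings of the form

$$J(\mathbf r)=A\,\mathbf 1_{\{|\mathbf r|=\sqrt2\}}+\int\frac{e^{-\kappa|\mathbf r|}}{|\mathbf r|}\,\nu(d\kappa),\qquad A\ge0,\quad \nu\ge0 .\tag{3}$$

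This class contains nearest-neighbor exchange and every damped power law $e^{-r/\lambda}/r^s$ with $s\ge1$. For these couplings an explicit periodic scaffold gives

$$T_{\max}(x,\ell)\ge c\,J_1\min\Big\{x\ell,\;\frac1{\ln(2/x)}\Big\}\qquad\text{whenever }x\ell^2\ge48 .\tag{4}$$

For a given $J$, the optimum is thus of order $J_1x\ell$ as long as $x\ell\ln(2/x)$ stays bounded. For all larger $\ell$ it is determined to within a factor of order $\ln(2/x)$.

A condition on $x\ell^2$ is unavoidable. Suppose $J$ vanishes beyond distance $R$ in the maximum norm. An infinite chain of coupled dopants then puts at least $\ell/2R$ of them in a cube centered on its starting point. Hence $T_{\max}=0$ when $x\ell^2<1/R$.

For comparison, place clusters of at most $m$ atoms independently, as a Poisson process with $x$ atoms per site on average, counting coincident atoms once. The case $m=2$ describes the doping of [2] for any pair probability. We shall show that almost surely

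$$T_c\le4mxJ_0\qquad(mx\le1/2).\tag{5}$$

The scale $J_1x\ell$ has a simple meaning. One cube contains enough dopants for a wire of length $\ell$ and cross-section of order $x\ell^2$, and twisting the spins along that wire costs an energy of order $J_1x\ell$. The task is to prove that this stiffness controls $T_c$ in both directions.

For the ceiling we adapt Chayes's relation between stiffness and cluster connectivity [9]. For the scaffold, the usual infrared bound [10] does not apply directly, since the wires break translation invariance. We use instead spectral representations in diagonal planes, as Aizenman and Duminil-Copin did for the Ising model [11] and Qiu did to prove rotational invariance [12]. Our treatment of the wires uses the idea of writing an XY model as a mixture of Villain models [13]. For two-component spins, order on inhomogeneous lattices was proved by other means in [14].

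Both bounds need a monotonicity property from [9], which we rederive. Take ferromagnetic couplings $K_{ij}\ge0$, in units of $T$, and spins with two or three components. For a finite set $\Lambda$ of dopants, let $\langle\cdot\rangle_\Lambda$ be the Gibbs measure with all other spins pinned to a unit vector $\mathbf e$. Write

$$\mathbf S_i=(a_is_i,\;b_i\mathbf t_i),\qquad a_i=|\mathbf S_i\cdot\mathbf e|,\qquad b_i=\sqrt{1-a_i^2}.$$

Given the amplitudes $a$, the signs $s_i$ form an Ising ferromagnet with couplings $K_{ij}a_ia_j$. The transverse unit vectors $\mathbf t_i$ form an independent Ising or XY ferromagnet with couplings $K_{ij}b_ib_j$. The density $f_\Lambda$ of $a$ relative to the single-site measures is proportional to the product of the two partition functions, so

$$\frac{\partial\ln f_\Lambda}{\partial a_i}=\sum_jK_{ij}\Big[a_j\langle s_is_j\rangle-\frac{a_i}{b_i}\,b_j\langle\mathbf t_i\cdot\mathbf t_j\rangle\Big].$$

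Correlations in Ising and XY ferromagnets are nonnegative and increase with every coupling [15]. The right side therefore increases with each $a_k$, $k\ne i$, and increases further when other spins are pinned. So $f_\Lambda$ satisfies the FKG lattice condition, and for $W\subset\Lambda$ the ratio $f_W/f_\Lambda$ increases with the amplitudes in $W$. The FKG inequality [16] then gives, for any increasing function $g$ of those amplitudes,

$$\langle g\mid a\text{ outside }W\rangle_\Lambda\le\langle g\rangle_W .\tag{6}$$

We now derive the ceiling (2). In any Gibbs state of (1), condition on the spins outside a large box and on one Cartesian component of the spins inside it. The other two components form an XY model, with angles $\theta_i$, whose couplings have modulus at most $K_{ij}=|J(\mathbf r_i-\mathbf r_j)|/T$. Negative couplings and misaligned boundary spins act as phases on the bonds. Removing such phases cannot decrease $|\langle e^{i\theta_i}\rangle|$ [17], and neither can raising the couplings [15]. It is thus enough to show that $\langle\cos\theta_i\rangle_\Lambda\to0$ as the box grows, for the XY ferromagnet with couplings $K_{ij}$.

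Given the spins, open each bond with $s_i=s_j$ independently, with probability $1-e^{-2K_{ij}a_ia_j}\le2K_{ij}$. At fixed $a$ this is the random-cluster representation of the signs [16]. Hence $\langle\cos\theta_i\rangle_\Lambda$ is at most the probability of an open path from $i$ to a pinned spin. Since $\sum_j2K_{ij}\le D/T$, counting paths gives $T_c\le D$.

For the other half of (2), put $\gamma=x\ell D/T$. Tile space with cubes $B_z$ of side $\ell$, $z\in\mathbb Z^3$, and measure distances between labels in the maximum norm. Let $B_z^*$ and $N_z$ be the blocks of $3^3$ and $7^3$ cubes centered on $B_z$, and let $W_z$ be the set of dopants in $B_z^*\setminus B_z$.

Call a bond *short* if its ends lie in equal or adjacent cubes, and *long* otherwise. Long bonds have length greater than $\ell$, so the sum of $2K_{ij}$ over the long bonds meeting a given cube is at most $\gamma$. Let $E_z$ be the event that a path of open short bonds leads from $B_z$ out of $B_z^*$. We claim that

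$$P\Big(\bigcap_{z\in F}E_z\Big)\le(65\gamma)^{|F|}\tag{7}$$

whenever the labels in $F$ are at mutual distance at least 4 and their blocks lie inside the box.

The event $E_z$ depends only on short bonds touching $W_z$, and these touch no other $W_{z'}$ with $z'\in F$. Condition on $a$ and on the bonds not touching $W_z$. By the comparison inequalities for random-cluster measures [16], the probability of $E_z$ is then at most its value $g_z(a)$ with all spins outside $W_z$ pinned. This is an increasing function of the amplitudes in $W_z$. Applying this bound and then (6), one label at a time, bounds the left side of (7) by $\prod_z\langle g_z\rangle_{W_z}$.

In the measure $\langle\cdot\rangle_{W_z}$, the probability that no open path joins $B_z$ to the exterior of $B_z^*$ equals $Z_-/Z_+$. Here $Z_+$ is the partition function of the bonds touching $W_z$, and $Z_-$ is the same with the spins in $B_z$ reversed. In $Z_-$ substitute $\theta_i\to\theta_i+\varphi_i$, where

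$$\varphi_i=\pi\max\{0,\;1-\operatorname{dist}(\mathbf r_i,B_z)/\ell\}.$$

Jensen's inequality and the symmetry $\theta\to-\theta$ give $Z_-/Z_+\ge\exp[-\frac12\sum K_{ij}(\varphi_i-\varphi_j)^2]$. As $W_z$ has at most $13x\ell^3$ members,

$$\langle g_z\rangle_{W_z}\le1-\frac{Z_-}{Z_+}\le\frac{\pi^2}{2\ell^2}\cdot13x\ell^3\cdot\frac DT<65\gamma ,$$

which proves (7).

Now take a self-avoiding open path from $i$ to a pinned spin. Let $z_0$ label the cube of $i$, and let $z_{k+1}$ label the cube entered just after the last visit to $N_{z_k}$. Stop at the first $n$ for which $N_{z_n}$ is not inside the box. These labels are at mutual distance at least 4. Each step is of one of two kinds.

- The last bond of the step is long. It meets one of the 343 cubes of $N_{z_k}$ and determines $z_{k+1}$.
- The last bond is short. There are then $9^3-7^3=386$ choices for $z_{k+1}$. Moreover, either $E_{z_k}$ occurs or the step uses a long bond meeting one of the 27 cubes of $B^*_{z_k}$.

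The long bonds used in different steps are distinct. Given the spins and the short bonds, they are open independently with probabilities at most $2K_{ij}$. In a union bound, (7) therefore assigns each step a total weight of at most

$$343\gamma+386(65+27)\gamma<4\times10^4\,\gamma .$$

If this is less than one, the sum over all sequences of steps converges, with terms independent of the box. The sequences that reach the boundary form a tail of this sum, which vanishes as the box grows. This completes the proof of (2).

We turn to the scaffold. Let $w=\lfloor\sqrt{x\ell^2/48}\rfloor\ge1$, and dope every site that has at least two coordinates within $2w-1$ of a multiple of $\ell$. This gives three families of wires, meeting at the junctions $\ell\mathbb Z^3$, with full cubic symmetry. Each period holds at most $\frac32(4w-1)^2\ell\le x\ell^3/2$ dopants, as required. The proof of order has three steps: we align one wire, construct a symmetric state, and propagate the order to infinite distance.

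The first step holds for any ferromagnetic couplings. Put $K=J_1/T$. For each $\delta\le1/32$ we show that

$$1-\langle\mathbf S_{\mathbf 0}\cdot\mathbf S_{(\ell,0,0)}\rangle_\Lambda\le3\delta\qquad\text{if}\quad K\ge C_\delta\max\{\ell/w^2,\;\ln\ell\},\tag{8}$$

uniformly in sets $\Lambda$ containing the wire. Here $C_\delta$ depends only on $\delta$.

The wire contains the grid $\Gamma$ of sites $2\mathbf n$ with $0\le n_1\le\ell/2$ and $0\le n_2,n_3<w$. We realize its edges in the three directions by pairs of nearest-neighbor bonds, passing through $2\mathbf n+(1,1,0)$, $2\mathbf n+(0,1,1)$ and $2\mathbf n+(1,0,1)$ respectively. No bond is used twice.

On each of these bonds draw an independent Brownian bridge in $\mathbb R^3$, of duration $1/K$, from $\mathbf S_i$ to $\mathbf S_j$. The Boltzmann factor of the bond is proportional to $e^{-K|\mathbf S_i-\mathbf S_j|^2/2}$, which is the transition density for that duration. Each edge of $\Gamma$ now carries a continuous curve made of two bridges.

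These curves are small. For any rotation $\mathcal R$,

$$\big\langle e^{K(\mathbf S_i\cdot\mathcal R\mathbf S_j-\mathbf S_i\cdot\mathbf S_j)}\big\rangle_\Lambda\le1 .$$

To see this, condition on the spin components along the axis of $\mathcal R$. What remains is an XY ferromagnet, whose partition function is a sum of products of nonnegative Fourier coefficients. Inserting $\mathcal R$ only multiplies the terms by phases.

Choose a finite set of rotations such that, for any two spins, one of them gives $|\mathbf S_i-\mathcal R\mathbf S_j|\le\epsilon/2$. If $|\mathbf S_i-\mathbf S_j|>\epsilon$, the exponent above exceeds $3K\epsilon^2/8$ for that rotation. Take $\epsilon=1/128$ and use the Gaussian tail for the deviation of a bridge from its chord. We obtain, for each edge,

$$P(\text{its curve has diameter}>1/32)\le Ce^{-cK}.\tag{9}$$

Next fix a coordinate axis in spin space. For all spins and bridges, condition on the component along the axis and on the distance $\varrho$ from it. By the skew-product decomposition of planar Brownian motion [18], the winding angle $\eta_b$ of bridge $b$ about the axis has weight $e^{-\eta_b^2/2\tau_b}$, where $\tau_b=\int ds/\varrho(s)^2$. It is constrained to equal the difference of the end azimuths modulo $2\pi$. All other bonds have ferromagnetic XY weights, and the pinned spins share one azimuth.

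Multiply by $e^{\sum h_b\eta_b}$ and complete the squares. This produces the factor $e^{\sum h_b^2\tau_b/2}$ and shifts each periodized Gaussian. Once again nonnegative Fourier coefficients are only multiplied by phases, so the conditional expectation of $e^{\sum h_b\eta_b}$ is at most $e^{\sum h_b^2\tau_b/2}$.

Call an edge $e$ *regular* if its curve stays at distance at least $1/4$ from the axis. This property is fixed by the conditioning, and it bounds the sum of the two $\tau_b$ by $32/K$. Let $\xi_e$ be the winding along $e$ if $e$ is regular, and zero otherwise. Chernoff's bound gives, for any fixed real $h_e$,

$$P\Big(\Big|\sum_eh_e\xi_e\Big|>\epsilon\Big)\le2\exp\Big(-\frac{K\epsilon^2}{64\sum_eh_e^2}\Big).\tag{10}$$

We apply this to currents. In a cubic grid with $n^3$ vertices, any two vertices are joined by a unit current with $\sum h_e^2\le C$. Indeed, the normalized Laplacian eigenfunctions are bounded by $(8/n^3)^{1/2}$ and the eigenvalues are at least $c|\mathbf k|^2/n^2$, with $\mathbf k\in\{0,\dots,n-1\}^3$. The effective resistance is therefore at most $Cn^{-1}\sum_{\mathbf k\ne0}|\mathbf k|^{-2}\le C$. By convexity, the same bound holds for a current from a vertex to the uniform distribution on a face.

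Let $\Gamma_n$ be the part of $\Gamma$ with all three grid coordinates at most $n$. For a vertex $i\in\Gamma_n\setminus\Gamma_{n-1}$ we choose a unit current $h^i$ from the origin to $i$ *inside $\Gamma_n$*, and put $X_i=\sum_eh^i_e\xi_e$.

If $n<w$, then $\Gamma_n$ is a cube and we use the current just described. If $n\ge w$, the current has three parts. It spreads uniformly over the plane $n_1=0$ inside the first cube of $w^3$ vertices. It then runs straight to the plane $n_1=n$, with $h_e=w^{-2}$. Finally it converges on $i$ inside the last such cube.

By (10), the contributions from cubes are all at most $\delta/3$ in modulus, except with probability $C\ell^3e^{-c\delta^2K}$.

For the straight parts, take $\ell/2\le2^p<\ell$ and write $n$ in binary. The interval $[0,n]$ is a union of dyadic intervals, at most one of each length $2^{p-j}$. There are at most $2^j$ possible intervals of that length, each with $\sum h_e^2=2^{p-j}/w^2$. If each contributes at most $2^{-j/4}\delta/20$ in modulus, then every straight part is at most $\delta/3$. By (10), this fails with probability at most

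$$\sum_{j\ge0}2^{j+1}\exp\big(-c\,\delta^2\,2^{j/2}Kw^2/\ell\big).$$

Combine these estimates with (9). Under the condition in (8), the following event has probability at least $1-\delta$: all curves have diameter at most $1/32$, and $|X_i|\le\delta$ for all $i\in\Gamma$ and all three coordinate axes.

On this event we prove by induction on $n$ that $|\mathbf S_i-\mathbf S_{\mathbf 0}|\le4\delta$ throughout $\Gamma_n$. The case $n=0$ is trivial, so suppose the bound holds on $\Gamma_{n-1}$. Every point on a curve of $\Gamma_n$ is joined to a vertex of $\Gamma_{n-1}$ by at most four curves. It therefore lies in the ball of radius $4\delta+4/32\le1/4$ about $\mathbf S_{\mathbf 0}$.

Take the two axes along which $\mathbf S_{\mathbf 0}$ has its smallest components. Each is at distance at least $1/\sqrt2$ from $\mathbf S_{\mathbf 0}$. For these axes all edges of $\Gamma_n$ are regular, and the azimuth has a continuous branch on the ball. Thus $\xi$ is a gradient on $\Gamma_n$, and $X_i$ is exactly the difference of azimuth between $\mathbf S_i$ and $\mathbf S_{\mathbf 0}$.

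Two components of $\mathbf S_{\mathbf 0}\times\mathbf S_i$ are consequently at most $\delta$ in modulus. The third is at most $2\delta$, because this vector is orthogonal to $\mathbf S_{\mathbf 0}$. The two spins make an acute angle, so

$$|\mathbf S_i-\mathbf S_{\mathbf 0}|\le\sqrt2\,|\mathbf S_{\mathbf 0}\times\mathbf S_i|\le\sqrt{12}\,\delta<4\delta .$$

This closes the induction. The left side of (8) is then at most $8\delta^2+2\delta\le3\delta$.

The second step is to obtain one correlation function with all the symmetries of the scaffold, as was done for the uniform lattice in [12]. Given $a$, the longitudinal correlation $a_ia_j\langle s_is_j\rangle$ increases with $a$ and under pinning. The transverse correlation $b_ib_j\langle\mathbf t_i\cdot\mathbf t_j\rangle$ decreases under both. By (6), their averages are monotone in $\Lambda$. The limit

$$G(\mathbf n)=\lim_\Lambda\langle\mathbf S_{\mathbf 0}\cdot\mathbf S_{\ell\mathbf n}\rangle_\Lambda$$

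therefore exists and does not depend on how $\Lambda$ grows. It follows that the junction correlations are translation invariant and have cubic symmetry.

Let $\vartheta$ be the reflection in the plane $r_1+r_2=0$. For couplings (3), the matrix $J(\mathbf r_i-\vartheta\mathbf r_j)$ over sites strictly on one side is positive semidefinite. For the first term of (3), this holds because a nearest-neighbor bond crossing the plane joins a site to its own image. For the second, it follows from

$$\frac{e^{-\kappa|\mathbf r|}}{|\mathbf r|}=\int\frac{d^2k}{2\pi\sqrt{k^2+\kappa^2}}\;e^{i\mathbf k\cdot\mathbf r_\parallel}\,e^{-\sqrt{k^2+\kappa^2}\,|r_\perp|}.$$

This is the standard criterion for reflection positivity [10]. Taking the limit along sets $\Lambda$ symmetric under $\vartheta$, we find that

$$\big[G(\mathbf n'-\vartheta\mathbf n)\big]\ \text{ is positive semidefinite on }\{n_1+n_2\ge0\}.\tag{11}$$

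The third step turns (8) and (11) into long-range order. Write $G(\mathbf n)=\int e^{i\mathbf k\cdot\mathbf n}\mu(d\mathbf k)$, where $\mu$ is a probability measure on the Brillouin zone. Put

$$\Delta=1-G(1,0,0)=\int(1-\cos k_1)\,d\mu .$$

We show that

$$\mu(\{\mathbf 0\})\ge1-C\Delta .\tag{12}$$

Set $k_1=q+p$ and $k_2=q-p$, and lift $\mu$ symmetrically to the double cover with coordinates $(q,p,k_3)$. The variables conjugate to $q$ and $p$ are $u=n_1+n_2$ and $v=n_1-n_2$, and $\vartheta$ reverses only $u$. The lift extends $G$ by zero to odd $u+v$. Property (11) survives, because the two parity classes decouple and are translates of one another in $v$.

For a trigonometric polynomial $f(p,k_3)$, let $M_u=\int|f|^2e^{iuq}d\mu$. This sequence is real, even and bounded. By (11), the matrix $[M_{u+u'}]_{u,u'\ge0}$ is positive semidefinite. Hamburger's moment theorem then makes $M_u$ a positive mixture of the sequences $\lambda^{|u|}$, with $|\lambda|\le1$ by boundedness.

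Apart from atoms at $0$ and $\pi$, the $q$-marginal of $|f|^2\mu$ is thus a mixture of the Poisson kernels

$$\frac{1-\lambda^2}{1-2\lambda\cos q+\lambda^2}.$$

The denominator lies between $\sin^2q$ and 4. Hence the density at $q$ is at most $4/\sin^2q$ times the density at any other point. The functions $|f|^2$ approximate every nonnegative continuous function, so this comparison holds on product sets and therefore on all Borel sets. That is, for every real $y$,

$$\mu(\Omega)\le\frac4{\sigma^2}\,\mu\big(\Omega+y(1,1,0)\big)\qquad\text{if }\ \Big|\sin\frac{k_1+k_2}2\Big|\ge\sigma>0\ \text{ on }\Omega .\tag{13}$$

By cubic symmetry, the analogous bounds hold for the directions $(1,0,1)$ and $(0,1,1)$.

For $\rho=\frac12,\frac14,\dots$, let $\Omega_\rho=\{\rho/2<k_1\le\rho,\ 0\le k_2,k_3\le k_1\}$. Translate this set successively by $y_1(1,1,0)$, $y_2(1,0,1)$ and $y_3(0,1,1)$, with each $y_j\in[1,\frac32]$.

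In the first move we may take $\sigma=\rho/5$. Before the second, $(k_1+k_3)/2\in[\frac12,\frac54]$. Before the third, $(k_2+k_3)/2\in[1,2]$. So $\sigma=2/5$ serves for both of these moves. At the end $k_1\in[2,\frac72]$, where $1-\cos k_1\ge1$, and this region has mass at most $\Delta$.

Apply (13) three times and average over $(y_1,y_2,y_3)$. The three directions are independent, so a given point is covered for a fraction at most $C\rho^3$ of the translations. Therefore

$$\mu(\Omega_\rho)\le C\rho^{-2}\cdot\rho^3\Delta=C\rho\,\Delta .$$

The cubic images of the sets $\Omega_\rho$ cover $0<\max_j|k_j|\le\frac12$, and the sum over $\rho$ converges. The region $\max_j|k_j|>\frac12$ has mass at most $3\Delta/(1-\cos\frac12)$. This proves (12).

Now fix $\delta$ so small that (8) and (12) give $\mu(\{\mathbf 0\})\ge\frac12$. This is the average of $G$ over large boxes, so the junction spins have long-range order. Any limit of $\langle\cdot\rangle_\Lambda$ is a mixture of extremal Gibbs states, in each of which connected correlations decay [19]. Some of these states must therefore have $\langle\mathbf S_{\mathbf 0}\rangle\ne0$. Since $w^2\ge x\ell^2/192$, the scaffold has

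$$T_c\ge cJ_1\min\{x\ell,\;1/\ln\ell\}.\tag{14}$$

Let $\ell_0$ be the least even integer not below $384/x$. For $\ell\le\ell_0$, (14) gives (4). For $\ell>\ell_0$, use the scaffold with parameters $(x/8,\ell_0)$. A cube of side $\ell$ is covered by at most $8(\ell/\ell_0)^3$ of its periods, so the homogeneity condition holds, and (14) again gives (4).

It remains to prove (5). We saw that magnetization requires percolation of independent bonds, open with probabilities $\min\{1,2|J(\mathbf r)|/T\}$. Link two clusters if they overlap or are joined by an open bond. A shortest chain of linked clusters uses distinct clusters and distinct bonds. Each added cluster multiplies the expected number of such chains by at most

$$mx\Big[1+\sum_{\mathbf r}\min\{1,\,2|J(\mathbf r)|/T\}\Big].$$

This is less than one when $mx\le\frac12$ and $T>4mxJ_0$, which proves (5). For nearest-neighbor exchange it also shows that random pairs never order when $x<1/26$.

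We can now compare the two ways of doping. Pairs, trimers and independently placed nanospheres of fixed size give at most a $T_c$ linear in $x$. At $\ell\approx\sqrt{48/x}$ the wires of the scaffold are only one cubic lattice constant across, yet $T_c\ge cJ_1\sqrt x$. At $\ell\approx1/x$ we have $T_c\ge cJ_1/\ln(2/x)$. The gain over any such random clusters therefore grows at least as $x^{-1/2}$ in the first case, and as $1/[x\ln(2/x)]$ in the second.

The comparison of hosts changes as well. In [2], (Ga,Mn)N falls below (Ga,Mn)As despite its larger $J_1$, because order must pass through its weak distant couplings. The bound (4) involves $J_1$ alone, so within the class (3) a short range of exchange is no obstacle.

Two rules for raising $T_c$ follow.

(i) Spend the dopants on a connected three-dimensional network rather than on isolated clusters. Any that are left over can be added without affecting (4), provided the periodicity and cubic symmetry are kept.

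(ii) Make the mesh as coarse as the application permits, up to $\ell$ of order $1/x$. By (2), a Curie temperature that stays finite as $x\to0$ requires inhomogeneity on a scale at least of order $1/x$, whatever the method of preparation.

Several questions remain open. We have not removed the logarithm at the largest $\ell$, and the lower bound needs couplings of the form (3), although the ceiling does not. The spins are classical, and real couplings change with the local concentration. Our constants are also far from optimal, so we prove no value in kelvin for a particular compound. As a heuristic guide only, equating $T_c$ with the stiffness of one thick wire gives $T_c\approx\frac23J_1x\ell$. For $J_1=300$ K and $x=5\%$, this reaches room temperature at a mesh of about fifteen cubic lattice constants. First-principles couplings for dopant wires would be needed to test that estimate.
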